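\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}

\title[The Obukhov--Corrsin spectrum through truncation]{Anomalous regularization and the Obukhov--Corrsin spectrum through truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

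\begin{document}

\begin{abstract}
Rowan proved that a passive scalar on the torus, advected by a rough Kraichnan-type velocity, dissipates and regularizes uniformly in the diffusivity, and that its invariant measure has the Obukhov--Corrsin spectrum on annuli up to logarithms. We give a short proof of these theorems for the same class of velocities. The time-integrated energy spectrum solves an elliptic equation on the Fourier lattice with $\ell^1$ data. Testing this equation against a truncation of its solution, and applying one quadratic Hardy inequality, gives the regularization and the dissipation. Testing it against a truncated parabola gives the lower bound on the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The statistical theory of turbulence describes a flow by the way its energy is shared among length scales. For the equations of fluid motion, its predictions remain far beyond rigorous methods. Obukhov~\cite{Obu49} and Corrsin~\cite{Cor51} made corresponding predictions for a passive scalar, which solves a linear equation, and Kraichnan~\cite{Kra68} proposed to study the scalar in a Gaussian velocity that is white in time. If this velocity has spatial regularity $\alpha\in(0,1)$, a steadily forced scalar is expected to satisfy
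\begin{equation}\label{eq:prediction}
\E|\hat\theta(k)|^2\approx |k|^{-d-2(1-\alpha)}
\end{equation}
in equilibrium, at wavenumbers between those of the forcing and the dissipation.

Rowan~\cite{Row25} proved~\eqref{eq:prediction} on the torus, summed over annuli and up to logarithms. He derived it from an anomalous regularization theorem that covers very anisotropic velocities. The goal of this paper is a simpler proof of these results. The argument is self-contained apart from the standard well-posedness theory of linear parabolic SPDEs.

\subsection{Results for the isotropic and shear models}

Let $d\ge2$ and $\T^d=\R^d/\Z^d$. Given $\kappa>0$ and a real, zero-mean $F\in L^2(\T^d)$, we consider the forced and the freely decaying problems
\begin{align}
d\theta_t&=\kappa\Delta\theta_t\,dt-\circ\, du_t\cdot\nabla\theta_t+F\,dW_t,\label{eq:forced}\\
d\phi_t&=\kappa\Delta\phi_t\,dt-\circ\, du_t\cdot\nabla\phi_t,\qquad \phi_0=F,\label{eq:free}
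\end{align}
in the zero-mean subspace of $L^2(\T^d)$. Here $W$ is a real Brownian motion independent of the Stratonovich transport noise
\[
du_t(x)=\sum_{j\in\Z^d\setminus\{0\}}w_je^{2\pi i j\cdot x}\sum_{n=1}^{d-1}\mathrm e_{j,n}\,dW^{j,n}_t .
\]
The vectors $\mathrm e_{j,n}=\mathrm e_{-j,n}$, $1\le n\le d-1$, form an orthonormal basis of $j^\perp$. The $W^{j,n}$ are complex Brownian motions with $\E|W^{j,n}_t|^2=t$, independent except that $W^{-j,n}=\overline{W^{j,n}}$. We always assume that the coefficients $w_j=w_{-j}$ are real and that, for a fixed $\alpha\in(0,1)$,
\begin{equation}\label{eq:reg}
\sum_{j}|j|^{2\alpha}w_j^2\le1 .
\end{equation}

\begin{definition}[The two models]\label{def:models}
The \emph{isotropic model} has
\[
w_j=Z^{-1}|j|^{-d/2-\alpha}(1+\log|j|)^{-1}.
\]
The \emph{shear model} has
\[
w_j=Z^{-1}|j|^{-1/2-\alpha}(1+\log|j|)^{-1}
\]
when $j$ lies on one of the first two coordinate axes, and $w_j=0$ otherwise.\footnote{This is the support described and used in~\cite{Row25}. The display in Definition~1.2 there allows the whole plane spanned by these axes, for which the sum in~\eqref{eq:reg} diverges.} In each case $Z$ gives equality in~\eqref{eq:reg}.
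\end{definition}

The next two results are Theorems~1.3 and~1.6 of~\cite{Row25}. The last sentence of each records a small improvement that comes with our proof.

\begin{theorem}[Anomalous dissipation and regularization]\label{thm:special}
For either model there is $C(d,\alpha)>0$ such that, for all $\kappa>0$ and all zero-mean $F\in L^2(\T^d)$,
\begin{gather}
\E\|\phi_t\|_{L^2}^2\le Ce^{-t/C}\|F\|_{L^2}^2\qquad\text{for all }t\ge0,\label{eq:decay}\\
\E\int_0^\infty\sum_{k\ne0}\frac{|k|^{2(1-\alpha)}}{(1+\log|k|)^4}|\hat\phi_t(k)|^2\,dt\le C\|F\|_{L^2}^2.\label{eq:smooth}
\end{gather}
The power $4$ can be replaced by $3+\eps$ for any $\eps\in(0,1]$, with $C$ depending also on $\eps$.
\end{theorem}

\begin{theorem}[The spectrum on annuli]\label{thm:OC}
For either model there is $C(d,\alpha)>0$ such that, for all $\kappa>0$ and all zero-mean $F\in L^2(\T^d)$, equation~\eqref{eq:forced} has a unique invariant probability measure $\mu^\kappa$, and
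\begin{equation}\label{eq:invreg}
\E_{\mu^\kappa}\sum_{k\ne0}\frac{|k|^{2(1-\alpha)}}{(1+\log|k|)^4}|\hat\theta(k)|^2\le C\|F\|_{L^2}^2 .
\end{equation}
There is also $r_0(F)>0$, independent of $\kappa$, such that for $\kappa^{\frac1{2\alpha}}<r<r_0$ and $L:=\log r^{-1}$,
\begin{equation}\label{eq:OC}
C^{-1}r^{2(1-\alpha)}\|F\|_{L^2}^2\le\sum_{k\in U_r}\E_{\mu^\kappa}|\hat\theta(k)|^2\le CL^{\frac4\alpha}r^{2(1-\alpha)}\|F\|_{L^2}^2,
\end{equation}
where $U_r:=\{C^{-1}r^{-1}L^{-\frac2\alpha}\le|k|\le Cr^{-1}L^{\frac2{1-\alpha}}\}$. The lower bound already holds on the smaller annulus $\{r^{-1}L^{-\frac2\alpha}\le|k|<r^{-1}\}$.
\end{theorem}

\subsection{Notation and results for general coefficients}

From now on $j$ and $k$ range over $\Z^d\setminus\{0\}$. The dimension is fixed and constants may depend on it, but they never depend on $\kappa$. We write
\[
h_j(k):=|\Pi_{j^\perp}k|
\]
for the distance from $k$ to the line $\R j$. Thus $h_j(k)\le|k|$ and $h_j(k\pm j)=h_{-j}(k)=h_j(k)$.

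The following are Assumption~1.15 and Theorem~1.16 of~\cite{Row25}.

\begin{assumption}\label{asmp:S}
Put $S(r):=\sum_{|j|\le r}|j|^{1+\alpha}w_j^2$. There are $r_*\ge4$, $\delta,\beta\in(0,1)$ and $\Psi:[1,\infty)\to(0,\infty)$ such that, for all $r\ge r_*$, $\tau\ge1$ and unit vectors $v\in\R^d$,
\[
S(r)\ge\delta r^\beta,\qquad \sum_{|j|\le r}|j|^{1+\alpha}w_j^2\,h_j(v)\ge\delta S(r),\qquad S(\tau r)\le\Psi(\tau)S(r).
\]
\end{assumption}

\begin{theorem}[General white-in-time models]\label{thm:general}
Under Assumption~\ref{asmp:S}, for every $R\ge r_*$ there is $C(\beta,\delta,R,\Psi)>0$ such that, for all $\kappa>0$ and all zero-mean $F\in L^2(\T^d)$, the bound~\eqref{eq:decay} holds\footnote{The prefactor $C$ in~\eqref{eq:decay} is missing from the display in~\cite[Theorem~1.16]{Row25}, although the proof there produces it. It is needed, since for a trigonometric polynomial $F$ the energy initially decreases only at a rate $O(\kappa)$.} and
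\[
\E\int_0^\infty\sum_k\Big(\frac{S(R|k|)}{1+\log|k|}\Big)^2|\hat\phi_t(k)|^2\,dt\le C\|F\|_{L^2}^2 .
\]
\end{theorem}

In the two models $S(r)$ is comparable to $r^{1-\alpha}(1+\log r)^{-2}$, so Theorem~\ref{thm:general} would give~\eqref{eq:smooth} only with the power $6$. We deduce both theorems from a single statement, whose hypothesis is the following.

\begin{assumption}\label{asmp:m}
There are numbers $0\le m_j\le|j|^2w_j^2$ and constants $K,\Lambda\ge1$ such that, with
\[
J(k):=\big\{j:\ \max(|j|,|k|)\le Kh_j(k)\big\},\qquad \omega_k:=\sum_{j\in J(k)}m_j,
\]
we have for every $k$
\begin{equation}\label{eq:H}
\sum_{|j|\le K|k|}m_j\le\Lambda\omega_k\qquad\text{and}\qquad(1+\log|k|)^2\le\Lambda\omega_k .
\end{equation}
\end{assumption}

The set $J(k)$ consists of modes that are transverse to $k$ and not much longer than $k$. The first condition in~\eqref{eq:H} asks that they carry a fixed fraction of the mass $m_j$, and the second is a mild roughness condition. By~\eqref{eq:reg} and~\eqref{eq:H},
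\begin{equation}\label{eq:omega}
\Lambda^{-1}\le\omega_k\le K^2|k|^2 .
\end{equation}

\begin{theorem}[Regularization with the weight $\omega$]\label{thm:main}
Under Assumption~\ref{asmp:m} there is $C(K,\Lambda)>0$ such that, for all $\kappa>0$ and all zero-mean $F\in L^2(\T^d)$, the bound~\eqref{eq:decay} holds and, for all $\eps\in(0,1]$,
\begin{equation}\label{eq:main}
\E\int_0^\infty\sum_k\frac{\omega_k}{(1+\log|k|)^{1+\eps}}|\hat\phi_t(k)|^2\,dt\le\frac C\eps\|F\|_{L^2}^2 .
\end{equation}
\end{theorem}

\section{Discussion and earlier work}

\subsection{Regularization by Kraichnan noise}

Following Coghi and Maurelli~\cite{CM23}, anomalous regularization for isotropic noise on $\R^d$ was proved by Galeati, Grotto and Maurelli~\cite{GGM24}, and up to the Besov endpoint by Drivas, Galeati and Pappalettera~\cite{DGP25}. Galeati, Luongo and Pappalettera~\cite{GLP26} require only local isotropy, and explain that their results transfer to the torus once this property is verified. For the periodic isotropic model, a coercivity estimate that loses an arbitrarily small power of $|k|$ is recorded in~\cite[Example~2.2]{LP26}. These approaches rely on some form of isotropy, which Assumption~\ref{asmp:S} does not provide. Anomalous dissipation on the torus was proved earlier in~\cite{Row24}.

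\subsection{The $\ell^p$ method}

The energy spectrum $a_k(t)=\E|\hat\phi_t(k)|^2$ solves a closed linear system; see Galeati~\cite{Gal20}. Luo, Tang and Zhao~\cite{LTZ24} proved mixing by estimating its $\ell^p$ norms with a Poincar\'e inequality along lattice paths. The closest work to ours is~\cite{Row25}, which develops this idea in three steps. A weighted Poincar\'e inequality is proved by averaging over lattice lines between consecutive annuli and absorbing the outer annulus. It is converted into a family of $\ell^p$ inequalities whose constants are tracked as $p\downarrow1$. These are then recombined, with a different $p$ on each doubly exponential annulus. Luo and Tang~\cite{LT26} refine the weighted inequality and extend the $\ell^p$ method to active scalars.

We use only one inequality, which under Assumption~\ref{asmp:S} is the case $p=2$ of \cite[Proposition~3.1]{Row25}. Our proof keeps from~\cite{LTZ24,Row25} the use of lattice lines, and from~\cite{Row25} the closing Cauchy--Schwarz step, but it needs no annuli. The passage from $p=2$ to $p=1$ is made by truncation, the classical device for elliptic equations with $L^1$ data; see Stampacchia~\cite{Sta65} and B\'enilan et al.~\cite{BBGGPV95}. Exponential decay then follows by the semigroup argument associated with Datko~\cite{Dat70}.

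\subsection{Lower bounds on the spectrum}

The plan of combining a flux inequality with upper bounds, in order to localize Fourier mass, comes from Cooperman and Rowan~\cite{CR25} and from~\cite{Row25}. In~\cite{Row25} the flux inequality is a commutator estimate for the two-point function in physical space. Here it is read off from the lattice equation, and it has no high-frequency tail to be absorbed. We do not revisit the separate, conditional result for time-correlated velocities, \cite[Theorem~1.12]{Row25}.

\section{Outline of the argument}

\subsection{One equation and two test functions}

Let $X$ be the space of real sequences with $\sum_k|k|^2|f_k|<\infty$. For $f\in X$ and bounded $\psi$, put
\begin{align*}
(\cA f)_k&:=8\pi^2\kappa|k|^2f_k+4\pi^2\sum_jw_j^2h_j(k)^2(f_k-f_{k+j}),\\
\cE(f,\psi)&:=\sum_{k,j}w_j^2h_j(k)^2(f_{k+j}-f_k)(\psi_{k+j}-\psi_k).
\end{align*}
Terms with $k+j=0$ vanish, because then $h_j(k)=0$. Since $h_j(k)\le\min(|k|,|k+j|)$ and $\sum_jw_j^2\le1$, the sums converge absolutely and $\cA:X\to\ell^1$ is bounded. The change of variables $(k,j)\mapsto(k+j,-j)$ gives
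\begin{equation}\label{eq:parts}
\sum_k\psi_k(\cA f)_k=8\pi^2\kappa\sum_k|k|^2f_k\psi_k+2\pi^2\cE(f,\psi).
\end{equation}

All of the theorems concern $b_k:=\int_0^\infty\E|\hat\phi_t(k)|^2\,dt$. This sequence is also the spectrum of $\mu^\kappa$, and it solves
\[
\cA b=|\hat F|^2 .
\]
In Section~\ref{s:anomalous} we test this equation against $\min(b,\lambda)$. In Section~\ref{s:OC} we test it against $(1-r^2|k|^2)_+$. The only other ingredient is the following inequality, proved in Section~\ref{s:lattice}.

\begin{proposition}[Hardy inequality]\label{prop:hardy}
Under Assumption~\ref{asmp:m}, every $f\in X$ satisfies
\[
\sum_k\omega_kf_k^2\le9K^2\Lambda\,\cE(f,f).
\]
\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:special} and~\ref{thm:general}}

Given Theorem~\ref{thm:main}, it remains only to choose $m_j$.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Take $m_j=|j|^2w_j^2$ and $K=2$, and put $T(r):=r^{2(1-\alpha)}(1+\log r)^{-2}$. For $i=1,2$, let $\Gamma_i$ be the cone of vectors within angle $\pi/12$ of the $i$th coordinate vector $e_i$. In both models $m_{e_i}>0$, and comparing sums with integrals gives, for $r\ge1$,
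\[
\sum_{|j|\le2r}m_j\le CT(r),\qquad\sum_{j\in\Gamma_i,\ |j|\le r}m_j\ge C^{-1}T(r).
\]
Given $k$, choose $i\in\{1,2\}$ with $k_i^2\le|k|^2/2$. The angle between $k$ and any $j\in\Gamma_i$ then lies in $[\pi/6,5\pi/6]$, so $h_j(k)\ge|k|/2$. Hence $J(k)$ contains every $j\in\Gamma_i$ with $|j|\le|k|$, and $\omega_k\ge C^{-1}T(|k|)$. Both parts of~\eqref{eq:H} follow, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\nu_j:=|j|^{1+\alpha}w_j^2$, and take $m_j=\nu_jS(|j|)$ and $K=2R/\delta$. By~\eqref{eq:reg} we have $S(r)\le r^{1-\alpha}$, so $m_j\le|j|^2w_j^2$. Fix $k$ and let
\[
I:=\{j:\ |j|\le R|k|,\ h_j(k)\ge\tfrac\delta2|k|\}\subseteq J(k).
\]
Apply the second condition of Assumption~\ref{asmp:S} with $r=R|k|$ and $v=k/|k|$. The modes outside $I$ contribute at most $\frac\delta2S(R|k|)$, so $\sum_{j\in I}\nu_j\ge\frac\delta2S(R|k|)$. Therefore
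\[
\omega_k\ge\sum_{j\in I}\nu_j\sum_{j'\in I,\ |j'|\le|j|}\nu_{j'}\ge\frac12\Big(\sum_{j\in I}\nu_j\Big)^2\ge\frac{\delta^2}8S(R|k|)^2 .
\]
The other two conditions give
\[
\sum_{|j|\le K|k|}m_j\le S(K|k|)^2\le\Psi(2/\delta)^2S(R|k|)^2,\qquad S(R|k|)\ge\delta\beta(1+\log|k|).
\]
Thus~\eqref{eq:H} holds, and we apply Theorem~\ref{thm:main} with $\eps=1$.
\end{proof}

\section{Anomalous regularization and dissipation}\label{s:anomalous}

We first derive the lattice equation. The computation is standard~\cite{Gal20,LTZ24}, and the formula for the spectrum of $\mu^\kappa$ appears in~\cite[Proposition~1.10]{Row25}.

\begin{proposition}\label{prop:balance}
Let $a_k(t):=\E|\hat\phi_t(k)|^2$ and $b(t):=\int_t^\infty a(s)\,ds$. Then $\|a(t)\|_{\ell^1}$ is continuous and nonincreasing, $b(t)\in X$, and
\begin{equation}\label{eq:balance}
\cA b(t)=a(t)\qquad\text{for all }t\ge0 .
\end{equation}
Equation~\eqref{eq:forced} has a unique invariant probability measure $\mu^\kappa$, and $\E_{\mu^\kappa}|\hat\theta(k)|^2=b_k(0)$.
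\end{proposition}

\begin{proof}
The It\^o correction in~\eqref{eq:forced} is $\frac12D:\nabla^2\theta$, where $D=\sum_jw_j^2\Pi_{j^\perp}$. In the energy balance it cancels the quadratic variation $\int\nabla\theta\cdot D\nabla\theta$ of the transport term, so the equation is coercive on $H^1$ for $\kappa>0$. The variational theory~\cite[Chapter~4]{LR15} therefore gives, for any square-integrable initial datum independent of the future noise, a unique solution in $L^2(\Omega;C_tL^2\cap L^2_tH^1)$ on bounded time intervals. It is Markov and satisfies
\begin{equation}\label{eq:energy}
\frac d{dt}\E\|\theta_t\|_{L^2}^2=-2\kappa\E\|\nabla\theta_t\|_{L^2}^2+\|F\|_{L^2}^2 .
\end{equation}
Its Fourier coefficients solve
\begin{align*}
d\hat\theta_t(k)={}&-\Big(4\pi^2\kappa|k|^2+2\pi^2\sum_jw_j^2h_j(k)^2\Big)\hat\theta_t(k)\,dt\\
&-2\pi i\sum_{j,n}w_j(\mathrm e_{j,n}\cdot k)\,\hat\theta_t(k-j)\,dW_t^{j,n}+\hat F(k)\,dW_t .
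\end{align*}
Since $\sum_n(\mathrm e_{j,n}\cdot k)^2=h_j(k)^2$, It\^o's formula gives
\begin{equation}\label{eq:modes}
\frac d{dt}\E|\hat\theta_t|^2=-\cA\,\E|\hat\theta_t|^2+|\hat F|^2 .
\end{equation}
Both~\eqref{eq:energy} and~\eqref{eq:modes} hold in integrated form, and they hold for~\eqref{eq:free} without their last terms. For~\eqref{eq:free}, the first shows that $b(t)\in X$ and that $\|a(t)\|_{\ell^1}$ is continuous, nonincreasing and at most $e^{-8\pi^2\kappa t}\|F\|_{L^2}^2$. Integrating the second over $[t,\infty)$ gives~\eqref{eq:balance}.

By~\eqref{eq:energy}, a solution of~\eqref{eq:forced} started from $0$ has second moment at most $\|F\|_{L^2}^2/(8\pi^2\kappa)$. The difference of two solutions with the same noise solves the unforced equation, so it decays exponentially in mean square. Extend the noise to negative times and start from $0$ at time $-t$. The values at time $0$ are then Cauchy in mean square as $t\to\infty$. Let $\mu^\kappa$ be the law of the limit, which has a finite second moment. The same contraction shows that the process is Feller and converges in law to $\mu^\kappa$ from every initial point. Hence $\mu^\kappa$ is invariant, and it is the only invariant probability measure.

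For the stationary solution, \eqref{eq:energy} and~\eqref{eq:modes} show that $\E_{\mu^\kappa}|\hat\theta|^2$ lies in $X$ and that $\cA$ maps it to $|\hat F|^2=\cA b(0)$. Finally, $\cA$ is injective on $X$, by~\eqref{eq:parts} with $\psi=\operatorname{sgn}f$ and the inequality $\cE(f,\operatorname{sgn}f)\ge0$.
\end{proof}

The next estimate is the main step.

\begin{proposition}\label{prop:trunc}
Under Assumption~\ref{asmp:m} there is $C(K,\Lambda)>0$ such that every nonnegative $b\in X$ satisfies, for all $\eps\in(0,1]$,
\[
\sum_k\frac{\omega_kb_k}{(1+\log|k|)^{1+\eps}}\le\frac C\eps\|\cA b\|_{\ell^1}.
\]
\end{proposition}

\begin{proof}
Let $\lambda>0$ and $f:=\min(b,\lambda)\in X$. Truncation is nondecreasing and $1$-Lipschitz, so $\cE(f,f)\le\cE(b,f)$ term by term. Proposition~\ref{prop:hardy} and~\eqref{eq:parts} give
\[
\lambda^2\sum_{b_k\ge\lambda}\omega_k\le\sum_k\omega_kf_k^2\le9K^2\Lambda\,\cE(b,f)\le\frac{9K^2\Lambda}{2\pi^2}\,\lambda\|\cA b\|_{\ell^1}.
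\]
With $M:=K^2\Lambda\|\cA b\|_{\ell^1}$, we have proved the weak-type bound
\[
\sum_{b_k\ge\lambda}\omega_k\le\frac M\lambda .
\]
Taking $\lambda=b_k$ and using~\eqref{eq:omega} shows that $b_k\le\Lambda M$ for all $k$. For $N\ge1$ put $V:=\sum_{|k|\le N}\omega_k$, so that $\Lambda^{-1}\le V\le3^dK^2N^{d+2}$. By the layer-cake formula,
\[
\sum_{|k|\le N}\omega_kb_k\le\int_0^{\Lambda M}\min\Big(V,\frac M\lambda\Big)\,d\lambda=M\big(1+\log(\Lambda V)\big)\le CM(1+\log N).
\]
Integrate this against $(1+\eps)(1+\log N)^{-2-\eps}\,\frac{dN}N$ over $[1,\infty)$. The left side becomes the sum in the statement, and the right side becomes $CM(1+\eps)/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:trunc} applied to $b(0)$ is~\eqref{eq:main}. Now apply it to $b(t)$ with $\eps=1$. By~\eqref{eq:balance} and the second part of~\eqref{eq:H}, the function $y(t):=\int_t^\infty\|a(s)\|_{\ell^1}\,ds$ satisfies
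\[
y(t)\le C\|a(t)\|_{\ell^1}=-Cy'(t).
\]
Hence $y(t)\le e^{-t/C}y(0)\le Ce^{-t/C}\|F\|_{L^2}^2$. Since $\|a(t)\|_{\ell^1}$ is nonincreasing, we also have $C\|a(t+C)\|_{\ell^1}\le y(t)$. It follows that $\|a(t)\|_{\ell^1}\le e^{1-t/C}\|F\|_{L^2}^2$ for $t\ge C$. For $t\le C$ the same bound holds by monotonicity.
\end{proof}

\section{Obukhov--Corrsin bounds}\label{s:OC}

In this section $b_k:=b_k(0)=\E_{\mu^\kappa}|\hat\theta(k)|^2$. The following flux inequality uses only~\eqref{eq:reg}.

\begin{proposition}\label{prop:flux}
There is $r_1(F)>0$ such that, whenever $\kappa^{\frac1{2\alpha}}<r<r_1$,
\[
\sum_{|k|<r^{-1}}|k|^2b_k\ge\frac{r^{-2\alpha}}{24\pi^2}\|F\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
Let $\psi_k:=(1-r^2|k|^2)_+$. Pairing $j$ with $-j$, we have
\[
(\cA\psi)_k=8\pi^2\kappa|k|^2\psi_k+2\pi^2\sum_jw_j^2h_j(k)^2(2\psi_k-\psi_{k+j}-\psi_{k-j}).
\]
If $|k|\ge r^{-1}$, then $\psi_k=0$ and so $(\cA\psi)_k\le0$. If $|k|<r^{-1}$, the bounds $0\le\psi\le1$ and $\psi_{k\pm j}\ge1-r^2|k\pm j|^2$ give
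\[
2\psi_k-\psi_{k+j}-\psi_{k-j}\le2\min(1,r^2|j|^2)\le2r^{2\alpha}|j|^{2\alpha}.
\]
In that case $(\cA\psi)_k\le12\pi^2r^{2\alpha}|k|^2$, by~\eqref{eq:reg} and $\kappa<r^{2\alpha}$. By~\eqref{eq:balance} and the symmetry of~\eqref{eq:parts},
\[
\sum_k\psi_k|\hat F(k)|^2=\sum_kb_k(\cA\psi)_k\le12\pi^2r^{2\alpha}\sum_{|k|<r^{-1}}|k|^2b_k .
\]
The left side is at least $\frac12\|F\|_{L^2}^2$ once $r$ is small, depending only on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OC}]
Proposition~\ref{prop:balance} gives existence and uniqueness of $\mu^\kappa$, and turns~\eqref{eq:smooth} into~\eqref{eq:invreg}. We may assume $\|F\|_{L^2}=1$. Theorem~\ref{thm:special} with the power $7/2$ gives $C_1(d,\alpha)$ such that, for all $N\ge1$,
\begin{equation}\label{eq:tails}
\begin{aligned}
\sum_{|k|<N}|k|^2b_k&\le C_1N^{2\alpha}(1+\log N)^{7/2},\\
\sum_{|k|\ge N}b_k&\le C_1N^{-2(1-\alpha)}(1+\log N)^{7/2}.
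\end{aligned}
\end{equation}
Fix $C\ge48\pi^2$ for which~\eqref{eq:invreg} holds. We take $r_0\le r_1$ so small that $L\ge1$ and both choices of $N$ below lie in $[1,r^{-1}]$. Then $(1+\log N)^{7/2}\le16L^{7/2}$.

For $N=r^{-1}L^{-2/\alpha}$, the first sum in~\eqref{eq:tails} is at most $16C_1L^{-1/2}r^{-2\alpha}$. After decreasing $r_0$, this is at most half of the lower bound in Proposition~\ref{prop:flux}. Therefore
\[
\sum_{N\le|k|<r^{-1}}b_k\ge r^2\sum_{N\le|k|<r^{-1}}|k|^2b_k\ge\frac{r^{2(1-\alpha)}}{48\pi^2}.
\]
This is the lower bound on the smaller annulus, and hence on $U_r$.

For $N=C^{-1}r^{-1}L^{-2/\alpha}$, the second sum in~\eqref{eq:tails} is at most $16C_1C^2L^{4/\alpha-1/2}r^{2(1-\alpha)}$. Decreasing $r_0$ so that $L^{1/2}\ge16C_1C$ gives the upper bound in~\eqref{eq:OC}.
\end{proof}

\section{A weighted lattice Hardy inequality}\label{s:lattice}

The coefficient $h_j$ is constant along each lattice line $\gamma=k+\Z j$. We estimate $f$ on each line by its supremum, and then sum over the lines.

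\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
Consider pairs $(j,\gamma)$ with $\gamma\in\Z^d/\Z j$, and let $h$ be the value of $h_j$ on $\gamma$. Call the pair \emph{active} if $|j|\le Kh$. In that case $0\notin\gamma$, and we put
\[
P^2:=\sum_{k\in\gamma}f_k^2,\qquad Q^2:=\sum_{k\in\gamma}(f_{k+j}-f_k)^2 .
\]
Since $f$ tends to zero at both ends of $\gamma$,
\[
\sup_{k\in\gamma}f_k^2\le\frac12\sum_{k\in\gamma}|f_{k+j}^2-f_k^2|\le PQ .
\]
The points $k\in\gamma$ with $j\in J(k)$ lie in the ball of radius $Kh$ and are spaced $|j|$ apart along a line. There are thus at most $1+2Kh/|j|\le3Kh/|j|$ of them. Using $\sqrt{m_j}\le|j||w_j|$, we get
\[
m_j\sum_{k\in\gamma,\ j\in J(k)}f_k^2\le3K\,\big(\sqrt{m_j}\,P\big)\big(|w_j|\,h\,Q\big).
\]
Whenever $j\in J(k)$, the pair $(j,k+\Z j)$ is active. Summing over all active pairs and applying the Cauchy--Schwarz inequality therefore gives
\[
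\sum_k\omega_kf_k^2\le3K\Big(\sum_kf_k^2\sum_{|j|\le Kh_j(k)}m_j\Big)^{1/2}\cE(f,f)^{1/2}.
\]
Since $h_j(k)\le|k|$, the inner sum is at most $\Lambda\omega_k$ by~\eqref{eq:H}. The sum $\sum_k\omega_kf_k^2$ is finite by~\eqref{eq:omega}, so we may divide by its square root and square.
\end{proof}

\end{document}
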